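\documentclass[12pt]{amsart}
\usepackage{indentfirst,amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}
\title[Curvature of Shrinking Sasaki--Ricci Solitons]{Gradient Shrinking
Sasaki--Ricci Solitons of Dimension Five Have Bounded Curvature}
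\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every complete gradient shrinking Sasaki--Ricci soliton of
dimension five has bounded curvature, whatever the type of its Reeb
foliation. This removes the scalar curvature hypothesis from the estimate
$|\Rm^T|\le CR^T$ of Chang--Lin--Qiu and answers a question of theirs. If the
soliton is noncompact and not transversely flat, then $R^T$ is comparable
either to the reciprocal of the potential or to a positive constant. For
quasi-regular solitons of any dimension we bound $R^T$ by a dimensional
constant times the inverse cube of the weighted volume of the leaf space.
Unlike in the K\"ahler case, there is no purely dimensional bound.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Sasaki--Ricci flow of Smoczyk--Wang--Zhang \cite{SWZ} deforms the
transverse K\"ahler metric of a Sasakian manifold
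$(M^{2n+1},\xi,\eta,\Phi,g)$ by its Ricci tensor. Its self-similar solutions
were studied by Futaki--Ono--Wang \cite{FOW} in the compact case, and more
recently in \cite{CHW,CLQ1,CLQ2} in the complete case. A \emph{gradient
shrinking Sasaki--Ricci soliton} is given by a function $f$ with
\begin{equation}\label{eq:soliton}
\Ric^T+\operatorname{Hess}^Tf=\lambda g^T,\qquad \xi f=0,\qquad \lambda>0.
\end{equation}
All solitons in this paper are connected, complete and \emph{normalized} by
$R^T+|\nabla^Tf|^2=2\lambda f$.

For a regular Reeb foliation, \eqref{eq:soliton} is the K\"ahler--Ricci
shrinker equation on the smooth leaf space. In real dimension four,
Munteanu--Wang \cite{MW} showed that a shrinker with bounded scalar curvature
satisfies $|\Rm|\le CR$, and Li--Wang \cite{LW} showed that the scalar
curvature of a K\"ahler--Ricci shrinker surface is always bounded.
Li--Zhang \cite{LZ2} recently bounded the scalar curvature of smooth
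K\"ahler--Ricci shrinkers of every dimension by a dimensional constant. They
use the method of Jian--Song \cite{JS} and the entropy bound of Zhang
\cite{Zh}.

For a general Reeb foliation there is no smooth leaf space.
Chang--Lin--Qiu \cite[Theorem~1.1]{CLQ1} proved $|\Rm^T|\le CR^T$ in
dimension five under the hypothesis that $R^T$ is bounded. By \cite{LW} this
hypothesis holds when the foliation is developable. They asked in
\cite[Problem~1.1(3)]{CLQ2} whether it holds in the nondevelopable case.
Our main result shows that it does, and determines the order of $R^T$ at
infinity.

\begin{theorem}\label{thm:five}
Let $(M^5,\xi,\eta,\Phi,g,f)$ be a complete noncompact gradient shrinking
Sasaki--Ricci soliton, with an arbitrary Reeb foliation. Then $R^T$, $\Rm^T$
and $\Rm_g$ are bounded. There is a constant $C>0$ such that
\[
|\Rm^T|+|\nabla^T\Rm^T|\le CR^T,
\]
and exactly one of the following holds on $M$:
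\begin{enumerate}
\item $\Rm^T\equiv0$;
\item $C^{-1}\le fR^T\le C$;
\item $C^{-1}\le R^T\le C$.
\end{enumerate}
If the Reeb flow has compact closure in the isometry group, then for large
$c$ the volume of $\{f\le c\}$ is a polynomial in $c$. Its degree is two in
cases $(1)$ and $(2)$, and one in case $(3)$.
\end{theorem}

In particular, the local splitting at infinity of \cite[Theorem~1.4]{CLQ1},
which assumes bounded transverse curvature, holds on every five-dimensional
shrinker.

Our second result holds in all dimensions. If the Reeb foliation is
quasi-regular, with leaf orbifold $\mathcal Z$, put
\[
\Theta=\Bigl(\frac{\lambda}{2\pi}\Bigr)^n\int_{\mathcal Z}e^{-f}\,
d\mathrm{vol}_{\mathcal Z}.
\]
This number is scale invariant and equals one for the Gaussian shrinker.

\begin{theorem}\label{thm:qr}
There is a computable constant $C_n$ such that every complete quasi-regular
gradient shrinking Sasaki--Ricci soliton of dimension $2n+1$ satisfies
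\[
0\le R^T\le C_n\,\lambda\,\Theta^{-3}.
\]
\end{theorem}

\begin{remark}
For smooth $\mathcal Z$, a bound in terms of $n$ and a lower bound for
$\Theta$ is obtained in \cite{LZ2} by a compactness argument.
Theorem~\ref{thm:qr} allows orbifold singularities and makes the dependence
explicit. Example~\ref{ex:teardrop} shows that the exponent $3$ cannot be
replaced by any number less than $1$. Hence the dimensional bound of
\cite{LZ2} fails for Sasakian shrinkers. We do not know the optimal exponent,
and we do not settle the irregular case in dimensions seven and higher.
\end{remark}

Both theorems rest on Theorem~\ref{thm:entropy}, which bounds $R^T(x)$ by the
entropy of the basic heat kernel at $x$ for every Reeb type. As in
\cite{JS,LZ2}, we measure the distance from $d^cf$ to the exact forms and
iterate over scales. The new step is an $L^1$ Bochner inequality,
Lemma~\ref{lem:L1}. It takes the place of the compactness theory of Ricci
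flows, which does not apply to a general leaf space.

For an irregular foliation the basic heat kernel is spread over a whole leaf
closure, and its entropy need not be bounded. In dimension five we therefore
study the end of $M$ directly. We show that $f$ has compact critical set, and
attach to the end a number $\kappa\ge0$. If $\kappa>0$, a Schwarz lemma gives
quadratic curvature decay. If $\kappa=0$, the end fibers over the exterior of
a disc, and the fibration bounds the entropy.

\textbf{Organization.} Section~\ref{sec:prelim} fixes the notation and
recalls what we use from \cite{CLQ1}. Section~\ref{sec:heat} treats the basic
heat semigroup. Section~\ref{sec:scalar} proves the scalar curvature estimate
and Theorem~\ref{thm:qr}. Section~\ref{sec:end} proves
Theorem~\ref{thm:five}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions and Soliton Identities}

See \cite{BG} for Sasakian geometry. We write $D=\ker\eta$, $h=g|_D$,
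$J=\Phi|_D$ and $\omega=\frac12d\eta=h(J\cdot,\cdot)$. For a basic function
$u$ we put $d^cu=-du\circ J$. Basic tensors are computed in local transverse
K\"ahler charts. From now on we drop the superscript $T$, so that $\nabla$,
$\Delta$, $R$, $\Ric$ and $\Rm$ are transverse objects.

The Reeb orbits are geodesics. Hence the transverse divergence of a
Reeb-invariant section of $D$ equals its divergence for $g$, and we may
integrate by parts against $d\mu=d\mathrm{vol}_g=\eta\wedge\omega^n/n!$.

By \cite[Lemma~3.2]{CLQ1}, either the closure $H$ of the Reeb flow in the
isometry group is a compact torus, or the flow is a free proper
$\mathbb R$-action. In the second case we replace $M$ by the regular soliton
$M/\mathbb Z$, which has the same transverse geometry. It is still noncompact,
because the bundle $M\to M/\mathbb R$ has a section and so the K\"ahler form
of its base is exact. Thus \emph{we assume that $H$ is compact}. Continuous
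basic tensors are then $H$-invariant. After a $D$-homothety \emph{we also
assume that $\lambda=1$}.

Put $m=2n$, $X=\nabla f$ and $L=\Delta-\nabla_X$. On functions which are not
basic, $L$ means $\Delta_g-X$. By \cite[Lemmas~3.1, 3.3 and~3.4]{CLQ1}, we
have $R\ge0$, the potential $f$ is proper, and
\begin{equation}\label{eq:identities}
\begin{gathered}
R+\Delta f=m,\qquad R+|X|^2=2f,\qquad Lf=m-2f,\\
LR=2R-2|\Ric|^2=2m-2R-2|\nabla^2f|^2.
\end{gathered}
\end{equation}
(For compact $M$, the last line gives $R\ge0$ at a minimum of $R$.)
The Bochner formula for a basic function $u$ reads
\begin{equation}\label{eq:bochner}
L\,du=d(Lu)+du.
\end{equation}
Let $\theta=d^cf$. Since $J$ is parallel and commutes with $\nabla^2f$,
\begin{equation}\label{eq:theta}
\nabla\theta\text{ is skew-symmetric},\qquad |\nabla\theta|=|\nabla^2f|,
\qquad L\theta=-\theta.
\end{equation}

The following result will be applied only after $R$ has been bounded.

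\begin{theorem}[{\cite[Theorem~1.1 and Proposition~4.1]{CLQ1}}]\label{thm:CLQ}
Suppose that $n=2$, $M$ is noncompact and $\sup R<\infty$. Then $\Rm_g$ is
bounded. Either $\Rm\equiv0$, or $R>0$ and, for some $C>0$,
\[
fR\ge C^{-1},\qquad |\Rm|+|\nabla\Rm|\le CR,\qquad |\nabla\log R|\le C.
\]
\end{theorem}

\subsection{Integrability and Growth}

Fix a smooth nonincreasing function $\vartheta$ equal to $1$ on $[0,1]$ and
to $0$ on $[2,\infty)$. The functions $\chi_j=\vartheta(f/j)$ are basic, have
compact support and increase to $1$. By \eqref{eq:identities},
\begin{equation}\label{eq:cutoff}
X\chi_j\le0,\qquad |\nabla\chi_j|^2\le C/j,\qquad |L\chi_j|\le C,
\end{equation}
and these derivatives vanish outside $\{j\le f\le2j\}$.

\begin{lemma}\label{lem:integrable}
Let $w\ge0$ be smooth, with $Xw\le Cw$ outside a compact set. Then
$\int we^{-f}d\mu<\infty$.
\end{lemma}

\begin{proof}
The divergence theorem for $\chi_jwe^{-f}X$ gives
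\[
\int\chi_j\bigl((2f-m)w-Xw\bigr)e^{-f}d\mu=\int w(X\chi_j)e^{-f}d\mu\le0.
\]
The bracket is at least $w$ outside a compact set. Let $j\to\infty$.
\end{proof}

In particular $V_f=\int e^{-f}d\mu$ is finite, and all positive powers of $f$
are integrable for the probability measure $d\mm=V_f^{-1}e^{-f}d\mu$. The next
lemma is a simple version of the growth bounds of Colding--Minicozzi
\cite{CM}.

\begin{lemma}\label{lem:growth}
Let $k\ge0$. Suppose that, outside a compact set, $w\ge0$ is smooth,
$Lw\ge-2kw$, and $f^{k+1}w$ is $\mm$-integrable. Then $w\le Cf^k$ for large
$f$.
\end{lemma}

\begin{proof}
For real $l$ we have $(L+2k)f^l=2(k-l)f^l+O(f^{l-1})$. So for large $c$ the
functions $B=f^k-f^{k-1/2}$ and $G=f^{k+1}$ are positive on $\{f\ge c\}$, and
$(L+2k)B<0$ and $(L+2k)G<0$ there. Choose $C$ with $w<CB$ on $\{f=c\}$, and
extend $z=(w-CB)_+$ by zero to $\{f\le c\}$. Then $(L+2k)z\ge0$ in the sense
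of distributions. By \eqref{eq:cutoff},
\[
0\le\int z(L+2k)(\chi_jG)\,d\mm
\le\int\chi_jz(L+2k)G\,d\mm+C'\int_{\{f\ge j\}}zG\,d\mm.
\]
The last term tends to zero, and hence $z=0$.
\end{proof}

\section{The Basic Heat Semigroup}\label{sec:heat}

Let $P_t=e^{tL}$ be the heat semigroup of the weighted manifold $(M,g,\mm)$;
see \cite{Gr}. It has a smooth positive symmetric kernel $k_t$ and commutes
with $H$. Since $g$ is complete and $\mm$ is finite, $P_t1=1$.

Let $\cA$ be the space of smooth basic functions which are constant outside a
compact set. For $u\in\cA$, the function $P_tu$ is basic, bounded and smooth
on $M\times[0,\infty)$. Moreover $LP_tu=P_tLu$ is bounded and
$\|\nabla P_tu\|_{L^2(\mm)}\le\|\nabla u\|_{L^2(\mm)}$.

The arguments of this section adapt known ones \cite{BE,BGL,Pe,JS,LZ2}. We
give them because \eqref{eq:bochner} is available only for basic functions,
and because no curvature bound is assumed.

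\subsection{Comparison Estimates and Hypercontractivity}

\begin{lemma}\label{lem:comparison}
For $u\in\cA$ and $t\ge0$,
\begin{align}
P_tf&=\tfrac m2+e^{-2t}(f-\tfrac m2),\label{eq:Ptf}\\
|\nabla P_tu|&\le e^{-t}P_t|\nabla u|,\label{eq:gradient}\\
|\theta-e^{2t}dP_tu|&\le e^tP_t|\theta-du|,\label{eq:form}\\
R&\le e^{2t}P_t\bigl(R+|\theta-du|^2\bigr).\label{eq:reduction}
\end{align}
\end{lemma}

\begin{proof}
Let $w$ be smooth and integrable on $M\times[0,T]$, with $w(0)\in L^2(\mm)$
and $(\partial_t-L)w\le0$. We claim that $w(t)\le P_tw(0)$. Indeed,
$z=(w-P_tw(0))_+$ is an integrable weak subsolution with zero initial value,
so
\[
\int\chi_jz(t)\,d\mm\le\int_0^t\!\!\int|L\chi_j|\,z\,d\mm\,dt'\longrightarrow0.
\]

The claim for $w=\pm e^{-2t}(f-\frac m2)$ gives \eqref{eq:Ptf}. Next let
$\beta=\epsilon\theta-e^{2t}dP_tu$ with $\epsilon\in\{0,1\}$. By
\eqref{eq:bochner} and \eqref{eq:theta}, $(\partial_t-L)\beta=\beta$. Hence
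$(e^{-2t}|\beta|^2+\delta)^{1/2}$ is a subsolution for every $\delta>0$. This
gives \eqref{eq:gradient} and \eqref{eq:form}.

For $\epsilon=1$ the skew part of $\nabla\beta$ is $\nabla\theta$, so
$|\nabla\beta|\ge|\nabla^2f|$. Therefore
\[
(\partial_t-L)(R+|\beta|^2)
=2R-2m+2|\nabla^2f|^2+2|\beta|^2-2|\nabla\beta|^2\le2(R+|\beta|^2).
\]
The claim for $w=e^{-2t}(R+|\beta|^2)$ gives \eqref{eq:reduction}.
\end{proof}

For $x\in M$ and $t>0$, define the \emph{basic heat kernel} at $x$ by
\begin{equation}\label{eq:kernel}
p_t(y)=\int_Hk_t(\gamma x,y)\,d\gamma,\qquad d\nu_t=p_t\,d\mm,
\end{equation}
where $d\gamma$ is the Haar probability measure. The function $p_t$ is smooth,
positive and basic, and $\int u\,d\nu_t=P_tu(x)$ for basic $u\ge0$.

\begin{lemma}\label{lem:hyper}
For smooth basic $u$ with $u,|\nabla u|\in L^2(\nu_t)$,
\begin{equation}\label{eq:poincare}
\int\Bigl(u-\int u\,d\nu_t\Bigr)^2d\nu_t\le\int|\nabla u|^2d\nu_t.
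\end{equation}
For $T>0$ and basic $0\le u\in L^2(\nu_{t+T})$,
\begin{equation}\label{eq:hyper}
\|P_Tu\|_{L^2(\nu_t)}\le\|u\|_{L^1(\nu_{t+T})}^{\tanh T}\,
\|u\|_{L^2(\nu_{t+T})}^{1-\tanh T}.
\end{equation}
\end{lemma}

\begin{proof}
Bounded solutions of the Cauchy problem are unique. So Duhamel's formula
holds for every smooth $w$ such that $w$ and $(\partial_s-L)w$ are bounded.
Let $0<u\in\cA$ and $u_s=P_su$. By \eqref{eq:gradient} and Cauchy--Schwarz,
$|\nabla u_s|^2/u_s\le e^{-2s}P_s(|\nabla u|^2/u)$. Hence
\begin{equation}\label{eq:LSI}
\begin{split}
\operatorname{Ent}_{\nu_t}(u)&:=\bigl(P_t(u\log u)-u_t\log u_t\bigr)(x)\\
&=\int_0^tP_{t-s}\Bigl(\frac{|\nabla u_s|^2}{u_s}\Bigr)(x)\,ds
\le\frac12\int\frac{|\nabla u|^2}{u}\,d\nu_t.
\end{split}
\end{equation}
Linearizing at $u=1$ and using the cutoffs $\chi_j$ gives
\eqref{eq:poincare}. By considering $\chi_ju+1-\chi_j$, we extend
\eqref{eq:LSI} to all smooth basic $u>0$ with $u$, $1/u$ and $|\nabla u|$
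bounded.

Again let $0<u\in\cA$. Put $q(s)=1+e^{2(s-T)}$, $w=u_s^{q(s)}$ and
$\nu=\nu_{t+T-s}$ for $0\le s\le T$. Since $q'=2(q-1)$, we obtain
\[
\frac d{ds}\log\|u_s\|_{L^{q}(\nu)}
=\frac{q-1}{q^2\int w\,d\nu}
\Bigl(2\operatorname{Ent}_\nu(w)-\int\frac{|\nabla w|^2}{w}\,d\nu\Bigr)\le0.
\]
Thus $\|P_Tu\|_{L^2(\nu_t)}\le\|u\|_{L^{q(0)}(\nu_{t+T})}$. H\"older's
inequality gives \eqref{eq:hyper}, because $2/q(0)-1=\tanh T$. The general
case follows by density, since $P_T:L^2(\nu_{t+T})\to L^2(\nu_t)$ is a
contraction by Jensen's inequality.
\end{proof}

\subsection{Entropy Estimates}

A \emph{density} is a positive function $\phi\in\cA$ with
$\int\phi\,d\mm=1$. Given a density, put $p=P_t\phi$, $d\nu=p\,d\mm$ and
$b=f-\log p$, so that $d\nu=V_f^{-1}e^{-b}d\mu$. Define
\begin{equation}\label{eq:functionals}
\begin{aligned}
\cN_\phi(t)&=\int b\,d\nu,&\qquad \cF_\phi(t)&=\int(R+|\nabla b|^2)\,d\nu,\\
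\sigma_\phi(t)^2&=\int|\nabla^2\log p|^2d\nu,&
a_\phi(t)^2&=\int|\nabla^2f|^2d\nu.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:entropy}
Every density satisfies
\begin{gather}
2\int_t^\infty\sigma_\phi^2=\cF_\phi(t)+2\cN_\phi(t)-2m\qquad(t\ge0),
\label{eq:deficit}\\
\cF_\phi(1)\le2m,\qquad
\cN_\phi(1)\le\cN_\phi(0)+\tfrac m2\log\bigl(1+\cF_\phi(0)\bigr),
\label{eq:FN}\\
\int_1^ta_\phi^2\le mt\qquad(t\ge1).\label{eq:a}
\end{gather}
\end{lemma}

\begin{proof}
We omit the subscript $\phi$. The functions $p$, $1/p$, $Lp$ and
$e^t|\nabla p|$ are bounded. In particular $p\to1$ pointwise as $t\to\infty$.
Put
\[
S=\int\log p\,d\nu,\qquad I=\int|\nabla\log p|^2d\nu,\qquad
\bar f=\int f\,d\nu.
\]
Then $S,I\to0$ as $t\to\infty$. By \eqref{eq:bochner},
\begin{align*}
(\partial_t-L)(p\log p)&=-p|\nabla\log p|^2,\\
(\partial_t-L)(p|\nabla\log p|^2)&=-2p|\nabla\log p|^2-2p|\nabla^2\log p|^2.
\end{align*}
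Integrate over space and time against $\chi_j$. By \eqref{eq:cutoff} and
monotone convergence, $S$ and $I$ are locally absolutely continuous, with
$S'=-I$ and $I'=-2I-2\sigma^2$. Hence $I-2S=2\int_t^\infty\sigma^2$.

We have $\int\langle X,\nabla\log p\rangle\,d\nu=-\int Lf\,d\nu=2\bar f-m$.
It follows that
\begin{equation}\label{eq:FI}
\cF=I-2\bar f+2m,\qquad \cN=\bar f-S,\qquad \int\Delta\log p\,d\nu=m-\cF.
\end{equation}
This proves \eqref{eq:deficit}. Since $\bar f'=m-2\bar f$, we also get
$\cN'=\cF-m$. The last identity in \eqref{eq:FI} gives
$\sigma^2\ge(\cF-m)^2/m$, and so
\[
\cF'=-2\sigma^2-2(\cF-m)\le2\cF-\frac2m\cF^2.
\]
By comparison with the corresponding differential equation,
\[
\cF(t)\le\frac{m\cF(0)e^{2t}}{m+\cF(0)(e^{2t}-1)}.
\]
Thus $\cF(1)\le m/(1-e^{-2})\le2m$. Integrating $\cN'=\cF-m$ over $[0,1]$
gives the second inequality in \eqref{eq:FN}.

Finally let $\bar R=\int R\,d\nu$. Letting $j\to\infty$ in
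$\int\chi_jp\,LR\,d\mm=\int R\,L(\chi_jp)\,d\mm$, and using $0\le R\le2f$, we
find $\bar R'=2m-2\bar R-2a^2$. As $\bar R\ge0$ and
$\bar R(1)\le\cF(1)\le2m$, integration gives \eqref{eq:a}.
\end{proof}

Let $w$ be smooth, basic and compactly supported, with $\int w^2d\mu=1$, and
put $\phi=(1-\varepsilon)V_fe^fw^2+\varepsilon$. As $\varepsilon\downarrow0$,
\eqref{eq:FI} and an integration by parts give
\begin{equation}\label{eq:bump}
\begin{aligned}
\cN_\phi(0)&\longrightarrow-\int w^2\log w^2\,d\mu-\log V_f,\\
\cF_\phi(0)&\longrightarrow\int(4|\nabla w|^2+Rw^2)\,d\mu.
\end{aligned}
\end{equation}
So \eqref{eq:deficit} contains the basic version of the logarithmic Sobolev
inequality of Carrillo--Ni \cite{CN},
\begin{equation}\label{eq:CN}
\int\bigl(4|\nabla w|^2+Rw^2-2w^2\log w^2\bigr)d\mu\ge2m+2\log V_f.
\end{equation}
By approximation it also holds when $w$ is only Lipschitz.

\begin{definition}\label{def:bound}
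A number $N$ is an \emph{entropy bound at $x$} if
$\limsup_i\cN_{\phi_i}(1)\le N$ for some sequence of densities
$\phi_i=(1-\varepsilon_i)\psi_i+\varepsilon_i$, where $\varepsilon_i\to0$ and
the $\psi_i\ge0$ are smooth basic functions whose supports shrink to the orbit
$Hx$.
\end{definition}

For such a sequence $P_t\phi_i\to p_t$ locally smoothly for each $t>0$.
Define $\sigma(t)$ and $a(t)$ as in \eqref{eq:functionals}, using the basic
heat kernel \eqref{eq:kernel}. Lemma~\ref{lem:entropy} and Fatou's lemma give
\begin{equation}\label{eq:inputs}
\int R\,d\nu_1\le2m,\qquad \int_1^ta^2\le mt,\qquad
\int_1^\infty\sigma^2\le N.
\end{equation}
In particular $N\ge0$.

\section{Boundedness of the Transverse Scalar Curvature}\label{sec:scalar}

In this section the dimension and the Reeb type are arbitrary.

\begin{theorem}\label{thm:entropy}
If $N$ is an entropy bound at $x$, then $R(x)\le3\cdot10^6\,m\,e^{3N}$.
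\end{theorem}

Fix $x$ and its measures $\nu_t$. Following \cite{JS} and
\cite[Section~2]{LZ2}, consider
\[
\cD(t)=\inf_{u\in\cA}\|\theta-du\|_{L^2(\nu_t)}.
\]
The infimum is unchanged if we allow all smooth basic $u$ with $u$ and
$|\nabla u|$ bounded, as one sees from $\chi_ju$. By \eqref{eq:Ptf},
\eqref{eq:form} and Jensen's inequality,
\begin{equation}\label{eq:coarse}
\cD(t)^2\le m+2e^{-2t}f(x),\qquad e^t\cD(t)\text{ is nondecreasing}.
\end{equation}
By \eqref{eq:reduction} and \eqref{eq:inputs},
\begin{equation}\label{eq:RD}
R(x)\le e^2\bigl(2m+\cD(1)^2\bigr).
\end{equation}
Let $\beta_t$ be the element of least norm in the $L^2(\nu_t)$-closure of
$\theta-d\cA$. Thus $\|\beta_t\|_{L^2(\nu_t)}=\cD(t)$.

\subsection{The \texorpdfstring{$L^1$}{L1} Bochner Inequality}

\begin{lemma}\label{lem:L1}
If $a(t)$ and $\sigma(t)$ are finite, then
\[
\|\beta_t\|_{L^1(\nu_t)}\le4a(t)+\sigma(t)\cD(t).
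\]
\end{lemma}

\begin{proof}
We omit $t$, and all integrals are taken against $\nu=\nu_t$. The form
$\beta$ is horizontal and $H$-invariant, and $d\beta=d\theta$ weakly. It is
orthogonal to $du$ for $u\in\cA$, hence for all $u\in C_c^\infty(M)$ by
averaging over $H$. So its dual field $Y$ satisfies
$\operatorname{div}_\nu Y=0$. By elliptic regularity $\beta$ is smooth and
basic.

Put $B_{ik}=\nabla_i\beta_k$. The skew part of $B$ is $A=\nabla\theta$, and
$\int|A|^2=a^2$. We have
$\Ric+\nabla^2(f-\log p)=h-\nabla^2\log p$ and
$B_{ik}B_{ki}=|B|^2-2|A|^2$. Commuting derivatives and using
$\operatorname{div}_\nu Y=0$, we get
\begin{equation}\label{eq:div}
\operatorname{div}_\nu(\nabla_YY)=|B|^2-2|A|^2+|Y|^2-\nabla^2\log p\,(Y,Y).
\end{equation}

Let $v=|Y|$ and $q=(\Lambda+v)^{-1}$, where $\Lambda>0$ is a constant. Almost
everywhere $|\nabla v|\le|B|$ and
$(\nabla_YY)_k=v\nabla_kv+2Y_iA_{ik}$. Since $qv\le1$,
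\[
-\langle\nabla q,\nabla_YY\rangle
=q^2\langle\nabla v,\nabla_YY\rangle\le q^2v|B|^2+2q|A||B|.
\]
Multiply \eqref{eq:div} by $\chi_j^2q$ and integrate by parts. Using
$q-q^2v=\Lambda q^2$ and $|\nabla_YY|\le v|B|$, we obtain
\begin{align*}
&\int\chi_j^2q\bigl(v^2-\nabla^2\log p\,(Y,Y)\bigr)\\
&\quad\le\int\Bigl(2q|A|^2-\Lambda\chi_j^2q^2|B|^2
+2\chi_jq|B|\bigl(|A|+v|\nabla\chi_j|\bigr)\Bigr)\\
&\quad\le\frac1\Lambda\int\Bigl(2|A|^2+\bigl(|A|+v|\nabla\chi_j|\bigr)^2\Bigr).
\end{align*}
The right side tends to $3a^2/\Lambda$, because $v\in L^2(\nu)$. Since
$v-\Lambda\le qv^2\le v$, it follows that
\[
\int v\le\Lambda+\frac{3a^2}{\Lambda}+\int v\,|\nabla^2\log p|
\le\Lambda+\frac{3a^2}{\Lambda}+\sigma\cD.
\]
The infimum of $\Lambda+3a^2/\Lambda$ is $2\sqrt3\,a\le4a$.
\end{proof}

\subsection{Iteration over Scales}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
(i) \emph{One step.} Put $T=1/10$. Choose $u_i\in\cA$ with
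$\theta-du_i\to\beta_{t+T}$ in $L^2(\nu_{t+T})$, and use $e^{2T}P_Tu_i$ as
competitors at time $t$. By \eqref{eq:form}, \eqref{eq:hyper} and
Lemma~\ref{lem:L1}, for almost every $t\ge1$,
\begin{equation}\label{eq:step}
\cD(t)\le e^T\Bigl[(4a+\sigma\cD)^{\tanh T}\,\cD^{1-\tanh T}\Bigr](t+T).
\end{equation}

(ii) \emph{A numerical inequality.} For $z>0$ we have
$2\log z\le2.9z^2-1-\log2.9$. Also $\tanh T\le T$ and
$\frac12(1+\log2.9)\tanh T>0.102$. Hence
\[
T+\tanh T\,\log z\le T\bigl(1.45z^2-\tfrac1{50}\bigr).
\]
Put $K=200\sqrt m$. By Young's inequality,
$1.45(\sigma+4a/K)^2\le\frac32\sigma^2+696a^2/K^2$. Therefore
\begin{equation}\label{eq:numerical}
T+\tanh T\,\log\Bigl(\sigma+\frac{4a}K\Bigr)
\le T\Bigl[\frac32\sigma^2+\frac1{50}\Bigl(\frac{a^2}m-1\Bigr)\Bigr].
\end{equation}

(iii) \emph{Summation.} By \eqref{eq:coarse}, the time
$t_*=\inf\{t\ge1:\cD(t)\le K\}$ is finite, and $\cD(t)\le Ke^{t_*-t}$ for
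$t\le t_*$. If $t_*\le2$, then $\cD(1)\le eK$.

Suppose $t_*>2$. On $[1,t_*)$ we have $\cD>K$. So for almost every
$t\in[1,t_*-T]$, \eqref{eq:step} bounds $\log\cD(t)-\log\cD(t+T)$ by the right
side of \eqref{eq:numerical} at time $t+T$. Integrate over this interval,
divide by $T$, and use \eqref{eq:inputs}:
\[
\frac1T\int_1^{1+T}\log\cD-\frac1T\int_{t_*-T}^{t_*}\log\cD
\le\frac32N+\frac{1+T}{50}.
\]
The first average is at least $\log\cD(1)-T$, and the second is at most
$\log K+T$.

In both cases $\cD(1)\le eKe^{3N/2}$. Now \eqref{eq:RD} gives
$R(x)\le(2e^2+40000e^4)me^{3N}$, which implies the theorem.
\end{proof}

\begin{corollary}\label{cor:map}
Suppose that there is a smooth basic map $F:M\to\mathbb R^d$ with
\[
|\nabla F|\le C,\qquad |F|^2\le C(1+f),\qquad
\sup_{z\in\mathbb R^d}\int_Me^{-|F-z|^2}d\mu\le C.
\]
Then $R$ is bounded.
\end{corollary}

\begin{proof}
Fix $x$, and put $z=\int F\,d\nu_1$ and $\Psi=|F-z|^2$. By
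\eqref{eq:poincare}, $P_1\Psi(x)\le C^2$. For any density $\phi$, Jensen's
inequality $\int(b-\Psi)\,d\nu\le\log\int e^{b-\Psi}d\nu$ at time $1$ gives
\[
\cN_\phi(1)\le\int\phi\,P_1\Psi\,d\mm+\log(C/V_f).
\]
The function $P_1\Psi$ is continuous, basic and integrable, since
$\Psi\in L^2(\mm)$. So along any sequence of densities as in
Definition~\ref{def:bound} the integral tends to $P_1\Psi(x)$. Thus
$C^2+\log(C/V_f)$ is an entropy bound at every point.
\end{proof}

\subsection{The Quasi-Regular Case and Comparison with Li--Zhang}

\begin{proof}[Proof of Theorem~\ref{thm:qr}]
Here $H$ is a circle. Let $\ell$ be the generic Reeb period, so that
$V_f=(2\pi)^n\ell\,\Theta$. The free orbits are dense, and it suffices to
bound $R$ at a point $x$ on one of them. Near its image $\mathcal Z$ is a
smooth $m$-manifold. Put
\[
w_\delta=c_\delta(\ell\delta^m)^{-1/2}\,\vartheta\bigl(d(Hx,\cdot)/\delta\bigr),
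\]
where $c_\delta>0$ is chosen so that $\int w_\delta^2d\mu=1$. As
$\delta\to0$, the three quantities
\[
c_\delta,\qquad \delta^2\int(4|\nabla w_\delta|^2+Rw_\delta^2)\,d\mu,\qquad
\int w_\delta^2\log w_\delta^2\,d\mu+\log(\ell\delta^m)
\]
converge to their Euclidean values, which depend only on $m$ and $\vartheta$.
By \eqref{eq:bump}, for small $\delta$ and sufficiently small
$\varepsilon=\varepsilon(\delta)$, the corresponding density satisfies
\[
\cN_\phi(0)\le\log(\ell\delta^m/V_f)+C_n,\qquad
\cF_\phi(0)\le C_n\delta^{-2}.
\]
The powers of $\delta$ cancel in \eqref{eq:FN}. Hence, after enlarging $C_n$,
the number $C_n-\log\Theta$ is an entropy bound at $x$. Apply
Theorem~\ref{thm:entropy} and undo the $D$-homothety.
\end{proof}

\begin{example}\label{ex:teardrop}
For $0<c<1/e$, let $f_-<1<f_+$ be the zeros of $U(f)=2(f-ce^f)$. The metric
$U^{-1}df^2+U\,d\varphi^2$ on $\{f_-<f<f_+\}$ is a normalized shrinker with
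$\lambda=1$ and $R=2ce^f$. If $\varphi$ has period $2\pi/(f_+-1)$, the metric
closes smoothly at $f_+$. It has cone angle $2\pi/k$ at $f_-$, where
$k=(f_+-1)/(1-f_-)$.

As $c\to0$ we have $f_-\to0$ and $f_+\to\infty$, so $k$ takes every large
integer value. These are the teardrop solitons of Wu \cite{Wu}. Their products
with the Gaussian shrinker lift to quasi-regular solitons on
$\mathbb C^{n-1}\times\mathbb S^3$; compare \cite[Example~1.1]{CLQ2}. For
these solitons,
\[
\sup R=2f_+\longrightarrow\infty,\qquad
\Theta=\frac{e^{-f_-}-e^{-f_+}}{f_+-1},\qquad \Theta\sup R\longrightarrow2.
\]
\end{example}

\begin{remark}
The quantity $\cD$, the estimates \eqref{eq:coarse} and \eqref{eq:RD}, and the
plan of improving \eqref{eq:coarse} at scales with small entropy drop come
from \cite{JS,LZ2}. We have rewritten them for the drift Laplacian.
Hypercontractivity is also used in \cite{LZ2}; for Ricci flows it is due to
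Bamler \cite{Ba}. In \cite{LZ2} the improvement follows from compactness and
a weighted Bochner vanishing argument. Lemma~\ref{lem:L1} is a quantitative
substitute for that step. Integrating \eqref{eq:div} without a weight would
give an error $\sigma\|\beta\|_{L^4}^2$. The weight $(\Lambda+|\beta|)^{-1}$
reduces it to $\sigma\|\beta\|_{L^2}$, and \eqref{eq:hyper} converts the
resulting $L^1$ bound into an $L^2$ bound.
\end{remark}

\section{Structure of the End in Dimension Five}\label{sec:end}

From now on $n=2$ and $M$ is noncompact. Constants may depend on the soliton.

Put $\zeta=JX+2f\xi$. Then $\mathcal L_\zeta\eta=2df+2\omega(JX,\cdot)=0$, and
$JX$ is a holomorphic Killing field in every transverse chart. So $\zeta$ is
an infinitesimal automorphism of the soliton, and it commutes with $\xi$. The
flows of $\xi$ and $\zeta$ preserve the compact sublevel sets of $f$. They
therefore generate a dense subgroup of a compact torus $\TT\supset H$ of
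automorphisms, with $\dim\TT\ge2$.

The field $X$ is complete, since $|X|^2\le2f$. Its flow $\Upsilon_s$ commutes
with $\TT$ and is transversely holomorphic. Where $X\ne0$, let $E\subset D$ be
the complex line orthogonal to $X$ and $JX$.

\subsection{Compactness of the Critical Set}

For smooth K\"ahler--Ricci shrinkers, compactness of the critical set was
proved by Sun--Zhang \cite{SZ}. We use instead an elementary count of isotropy
data, in the spirit of \cite{Ka}, which also covers irregular foliations.

\begin{proposition}\label{prop:critical}
The critical set of $f$ is compact, and the regular level sets are connected.
\end{proposition}

\begin{proof}
(i) \emph{Morse theory.} In a transverse chart the critical set is the zero
set of the Killing field $JX$. Hence $f$ is a Morse--Bott function, and each
sublevel set contains finitely many critical components. Indices and
coindices are even, since $\nabla^2f$ commutes with $J$.

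We argue as in \cite{At}. No index equals one, so components of sublevel sets
never merge. Thus exactly one critical component has index zero, and the
levels just above it are connected. Passing a component of index and coindex
two removes and inserts submanifolds of codimension two, so the level stays
connected. A first component of coindex zero would then cap off the whole
level below it, and $M$ would be compact. Therefore all regular levels are
connected, and every critical component other than the minimum is a closed
Reeb orbit of index and coindex two. We call such an orbit a \emph{saddle}.

(ii) \emph{Passing a saddle.} The stabilizer $\TT_y$ of a regular point $y$
fixes $\xi$, $X$ and $JX$, so it acts faithfully on $E_y$ by rotations. Call
the orbit of $y$ \emph{exceptional} if it is two-dimensional and $\TT_y$ is
nontrivial. In that case $E_y$ is a slice in the level set, so all nearby
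orbits in that level are free. Hence a regular level contains finitely many
exceptional orbits.

Let $x$ lie on a saddle at a level $c>3$. The saddle is a $\TT$-orbit. Write
$D_x=D_+\oplus D_-$, where $\nabla^2f=\pm\lambda_\pm$ on the complex line
$D_\pm$ and $\lambda_\pm>0$. At $x$ we have $\Delta f=4-2c$ by
\eqref{eq:identities}, that is,
\begin{equation}\label{eq:weights}
\lambda_-=\lambda_++c-2>\lambda_+.
\end{equation}
The stabilizer $G=\TT_x$ acts on $D_\pm$ by characters $e_\pm$, and
$(e_+,e_-)$ is injective. So $\dim\TT=\dim G+1\le3$. The element
$\zeta-2c\xi$ lies in the Lie algebra of $G$ and rotates $D_\pm$ with speed
$\pm\lambda_\pm$.

The trajectories of $X$ which end at the saddle meet the level $c-\varepsilon$
in one orbit, with stabilizer $\ker e_-$. Those which start there meet the
level $c+\varepsilon$ in one orbit, with stabilizer $\ker e_+$. After these
orbits are removed for every saddle at level $c$, the trajectories of $X$
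identify the two levels equivariantly.

(iii) \emph{The case $\dim\TT=2$.} The maps $e_\pm:G\to\mathbb S^1$ are finite
coverings, with $|\ker e_+|/|\ker e_-|=\lambda_+/\lambda_-<1$. Consider the
sum of $|\TT_y|-1$ over the exceptional orbits of a regular level. This
nonnegative integer strictly decreases at each critical value $c>3$. So there
are finitely many critical values.

(iv) \emph{The case $\dim\TT=3$.} Now the stabilizer of an exceptional orbit
is a circle. Label the orbit by the generator $v$ of this circle which rotates
$E_y$ with speed $1$. The labels lie in the lattice
$\{v:\exp(2\pi v)=1\}$. They do not lie in the plane
$P=\operatorname{span}\{\xi,\zeta\}$, since $\xi$ and $\zeta$ are independent
at regular points.

At a saddle $(e_+,e_-)$ is an isomorphism, so one exceptional orbit is
replaced by another. The label $v^-$ of the lower orbit has speeds $(1,0)$ on
$(D_+,D_-)$, and the label $v^+$ of the upper orbit has speeds $(0,1)$. Thus
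$\zeta-2c\xi=\lambda_+v^--\lambda_-v^+$, and \eqref{eq:weights} gives
\begin{equation}\label{eq:convex}
v^+=\frac{\lambda_+}{\lambda_-}\,v^-
+\Bigl(1-\frac{\lambda_+}{\lambda_-}\Bigr)\frac{2c\xi-\zeta}{c-2}.
\end{equation}
Fix a Euclidean norm on the Lie algebra and a nonempty regular level $c_0>3$.
Choose a ball containing the labels at level $c_0$ and all the vectors
$(2c\xi-\zeta)/(c-2)$ with $c\ge3$. By \eqref{eq:convex} and convexity, all
labels at higher levels lie in this ball. They therefore belong to a finite
set.

The number of exceptional orbits is constant above $c_0$. So the sum of the
distances from their labels to $P$ takes finitely many values. By
\eqref{eq:convex} it strictly decreases at each critical value. Again there
are finitely many critical values.
\end{proof}

\subsection{A Homogeneous Plurisubharmonic Function}

Fix $c_1$ larger than all critical values, and put $\Sigma=\{f=c_1\}$ and
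$\cE=\{f\ge c_1\}$. The flow $\Upsilon_s$ identifies $\cE$ with
$\Sigma\times[0,\infty)$. Let $\Pi:\cE\to\Sigma$ and $\tau:\cE\to[0,\infty)$
be the projections. Functions on $\Sigma$ are extended to $\cE$ by $\Pi$.

The form $\omega_E=\Pi^*(\omega|_\Sigma)$ is closed, and its kernel is spanned
by $\xi$, $X$ and $JX$. It is positive on $E$ and invariant under $\TT$ and
$X$.

\begin{lemma}\label{lem:poisson}
Let $\gamma$ be a basic one-form on $\cE$, invariant under $\TT$ and $X$, such
that $\gamma(X)$ and $\gamma(JX)$ are constant. Then there are a
$\TT$-invariant function $\varphi\in C^\infty(\Sigma)$ and a constant $\kappa$
with
\[
d(\gamma+d^c\varphi)=\kappa\,\omega_E.
\]
If $\gamma(JX)=0$, then $\kappa=0$.
\end{lemma}

\begin{proof}
By Cartan's formula, $d\gamma$ is annihilated by $\xi$, $X$ and $JX$. So
$d\gamma=u_\gamma\omega_E$ for an invariant function $u_\gamma$ on $\Sigma$.
This applies in particular to $d^c\tau$, and to $d^c\varphi$ for every
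invariant $\varphi$. Since $d^c\tau(JX)=1$, the form
$dv=d^c\tau\wedge\eta\wedge\omega$ is a volume form on $\Sigma$.

Let $\gamma'$ be a one-form on $\Sigma$ which vanishes on $\xi$ and $JX$. Then
$\gamma'\wedge dd^c\tau$ and $\gamma'\wedge d\eta$ vanish on $\Sigma$, so
\begin{equation}\label{eq:stokes}
\int_\Sigma d\gamma'\wedge d^c\tau\wedge\eta=0.
\end{equation}
For invariant $\varphi$ and $\psi$, the choice $\gamma'=\psi\,d^c\varphi$
gives
\[
\int_\Sigma\psi\,u_{d^c\varphi}\,dv
=-\int_\Sigma\langle\nabla^\Sigma\psi,\nabla^\Sigma\varphi\rangle\,dv.
\]
Thus $u_{d^c\varphi}$ is the Laplacian of $\varphi$ on the compact connected
weighted manifold $(\Sigma,g|_\Sigma,dv)$. Let $\kappa$ be the mean of
$u_\gamma$, and solve the Poisson equation with right side $\kappa-u_\gamma$.
Its solution of mean zero is invariant, by uniqueness. The last assertion is
\eqref{eq:stokes} for $\gamma'=\gamma$.
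\end{proof}

Apply the lemma to $\gamma=d^c\tau$, and put $r=\tau+\varphi$, $\alpha=d^cr$
and $\rho=e^{2r}$. From now on $\kappa$ is the resulting constant. Then
\begin{equation}\label{eq:rho}
\begin{gathered}
X\rho=2\rho,\qquad \alpha(JX)=1,\qquad d\alpha=\kappa\,\omega_E,\\
dd^c\rho^k=2k\rho^k\,(2k\,dr\wedge\alpha+\kappa\,\omega_E).
\end{gathered}
\end{equation}

The next lemma is a transverse Duistermaat--Heckman formula \cite{DH}; for
smooth shrinkers compare \cite{Zh}.

\begin{lemma}\label{lem:volume}
For $c\ge c_1$, the function $A(c)=\frac d{dc}\mu\{f\le c\}$ satisfies
\[
A(c)=A(c_1)\bigl(1+\kappa(c-c_1)\bigr).
\]
In particular $\kappa\ge0$.
\end{lemma}

\begin{proof}
The basic form $\omega'=\omega-df\wedge\alpha$ is annihilated by $JX$. Hence
$\omega'\wedge\omega'=\omega'\wedge\omega_E=0$. It follows that
$d\mu=df\wedge\alpha\wedge\eta\wedge\omega$, and so
$A(c)=\int_{\{f=c\}}\alpha\wedge\eta\wedge\omega$. Since basic five-forms
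vanish,
\[
d(\alpha\wedge\eta\wedge\omega)
=\kappa\,df\wedge\alpha\wedge\eta\wedge\omega_E,\qquad
d(\alpha\wedge\eta\wedge\omega_E)=0.
\]
By the second identity, $\alpha\wedge\eta\wedge\omega_E$ has integral $A(c_1)$
over every level. Stokes' theorem applied to the first gives the formula.
Finally $A>0$ on $[c_1,\infty)$, which forces $\kappa\ge0$.
\end{proof}

We next prove a Schwarz lemma. Estimates of this kind for smooth shrinkers,
based on their Fano fibration, are in \cite[Section~4]{LZ1}.

\begin{lemma}\label{lem:schwarz}
On $\cE$ we have $C^{-1}f\le\rho\le Cf$ and $0\le dd^c\rho\le C\omega$.
\end{lemma}

\begin{proof}
Since $Xf\le2f$, the ratio $f/\rho$ is nonincreasing along $X$. So
$f\le C\rho$. Extend $\rho$ to a smooth positive basic function on $M$. By
\eqref{eq:rho} and $\kappa\ge0$, we have $dd^c\rho\ge0$ and hence
$L\rho\ge-2\rho$ on $\cE$. Lemma~\ref{lem:integrable} applies to $f^2\rho$,
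and Lemma~\ref{lem:growth} gives $\rho\le Cf$.

We claim that, for some integer $k\ge1$, the form $dd^c\rho^k$ is locally the
holomorphic pullback of a K\"ahler metric with nonpositive bisectional
curvature. If $\kappa=0$, then locally $\rho=|z|^2$ with $z$ holomorphic, and
$k=1$ will do.

If $\kappa>0$, then $dd^c\rho^k$ is a transverse K\"ahler form. Straightening
the holomorphic field $X^{1,0}$ gives local coordinates $(z,y)$, with
$z\ne0$, in which $\rho^k=|z|^2e^{k\psi(y)}$ and $dd^c\psi=2\kappa\omega_E$.
Multiply $z$ by a holomorphic function of $y$, and change $y$, so that at a
given point
\[
y=0,\qquad \psi=|y|^2+q|y|^4+O(|y|^5).
\]
Here $q$ is a universal multiple of the Gaussian curvature of
$\kappa\omega_E$. It is uniformly bounded because $\Sigma$ is compact. With
$y'=\sqrt k\,zy$,
\[
\rho^k=|z|^2+|y'|^2+\Bigl(\frac12+\frac qk\Bigr)\frac{|y'|^4}{|z|^2}
+O(|y'|^5).
\]
So the only curvature component which can be nonzero at the point is
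$R_{y'\bar y'y'\bar y'}$, and it is a negative multiple of $\frac12+\frac qk$.
The claim follows for $k\ge2\sup|q|$.

Let $\hat h=dd^c\rho^k(\cdot,J\cdot)$ and
$w=\operatorname{tr}_h\hat h=2\Delta\rho^k\ge0$. By the claim, the Chern--Lu
formula \cite{Lu} gives $\Delta w\ge2\langle\Ric,\hat h\rangle$. Since
$\mathcal L_X\hat h=2k\hat h$ and $\mathcal L_Xh=2h-2\Ric$, we have
$Xw=2(k-1)w+2\langle\Ric,\hat h\rangle$. Therefore
\[
Lw\ge-2(k-1)w\quad\text{on }\cE.
\]
Moreover
\[
\int\chi_jf^k\Delta\rho^k\,d\mm
=\int\bigl(\rho^kL(\chi_jf^k)+\chi_jf^kX\rho^k\bigr)d\mm
\]
is bounded independently of $j$. So $f^kw$ is integrable, and
Lemma~\ref{lem:growth} gives $w\le Cf^{k-1}$. As
$\rho^{k-1}dd^c\rho\le dd^c\rho^k$ by \eqref{eq:rho}, the lemma follows.
\end{proof}

\subsection{The Conical Case}

\begin{proposition}\label{prop:conical}
If $\kappa>0$, then $|\Rm|\le C/f$ on $\cE$.
\end{proposition}

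\begin{proof}
The form $\omega_0=dd^c\rho$ is transversely K\"ahler, and
$\mathcal L_X\omega_0=2\omega_0$. Hence
\[
X\log(\omega^2/\omega_0^2)=\Delta f-4=-R\le0,
\]
so $\omega^2\le C\omega_0^2$ on $\cE$. Together with $\omega_0\le C\omega$,
this gives $C^{-1}\omega_0\le\omega\le C\omega_0$.

For $s\ge0$ put $t=-e^{-2s}$ and $\omega(t)=e^{-2s}\Upsilon_s^*\omega$. In
transverse charts of $\cE$, this family solves the K\"ahler--Ricci flow
$\partial_t\omega=-\Ric(\omega)$ for $-1\le t<0$. By the homogeneity of
$\omega_0$, it satisfies $C^{-1}\omega_0\le\omega(t)\le C\omega_0$.

We use the interior estimate of Sherman--Weinkove \cite[Theorem~1.1]{SW}. It
says that if a K\"ahler--Ricci flow on $B\times[0,\frac12]$, with $B$ a ball,
stays between $C^{-1}\omega_0$ and $C\omega_0$, then its curvature at time
$\frac12$ is bounded on a smaller ball in terms of $C$, $\omega_0$ and the two
balls. Cover the compact set $\{\tau=1\}$ by finitely many charts, and apply
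this on the intervals $[t-\frac12,t]$. For $\tau(y)=1$ and $-\frac12\le t<0$
we obtain
\[
e^{2s}|\Rm|(\Upsilon_sy)=|\Rm(\omega(t))|(y)\le C.
\]
Since $f(\Upsilon_sy)\le Ce^{2s}$, the proposition follows.
\end{proof}

\subsection{The Cylindrical Case}

\begin{lemma}\label{lem:fibration}
If $\kappa=0$, there is a smooth basic map $F:M\to\mathbb C$ satisfying the
hypotheses of Corollary~\ref{cor:map}. Outside a compact set, $|F|^2=\rho$ and
$\zeta F=\sqrt{-1}\,k_0F$ for a constant $k_0>0$.
\end{lemma}

\begin{proof}
(i) \emph{The class of $\alpha$ spans $H^1(\Sigma;\mathbb R)$.} The form
$\alpha$ is closed. It has no zeros on $\Sigma$, so it is not exact. Represent
any class by a $\TT$-invariant closed form $\gamma$. Then $\gamma(\xi)$ and
$\gamma(\zeta)$ are constant, and
\[
0=\int_\Sigma d(\gamma\wedge\alpha\wedge\eta)
=2\gamma(\xi)\int_\Sigma\eta\wedge\alpha\wedge\omega.
\]
Hence $\gamma(\xi)=0$. After subtracting a multiple of $\alpha$ we may assume
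$\gamma(\zeta)=0$.

Extend $\gamma$ to $\cE$ by $\Pi$, and put $\gamma^c=-\gamma\circ J$. By
Lemma~\ref{lem:poisson} applied to $\gamma^c$, we can add an exact form to
$\gamma$ so that $d\gamma^c=0$. Then
\[
\Omega=(dr+\sqrt{-1}\,\alpha)\wedge(\gamma+\sqrt{-1}\,\gamma^c)
\]
is a transversely holomorphic $(2,0)$-form, with
$\iota_X\Omega=\gamma+\sqrt{-1}\,\gamma^c$. Where $\Omega\ne0$, the soliton
equation gives
\[
dd^c\bigl(f+\log|\Omega|^2\bigr)=2\omega>0.
\]
If $\gamma\not\equiv0$, then $f+\log|\Omega|^2$ has a finite maximum on a
compact level $\{r=r_0\}$. Since $r$ is pluriharmonic and $dr\ne0$, this level
is foliated by complex curves in each transverse chart. On the curve through
the maximum point we get a contradiction. Thus $\gamma=0$.

(ii) \emph{The map.} By (i), some positive multiple $k_0\alpha$ has all its
periods in $2\pi\mathbb Z$. Define
\[
F=\sqrt\rho\,\exp\Bigl(\sqrt{-1}\,k_0\int\alpha\Bigr)
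\]
on $\cE$, and cut it off near $\Sigma$ by a function of $f$. Then $F$ is basic
and has the stated properties outside a compact set. By \eqref{eq:rho} and
Lemma~\ref{lem:schwarz}, $\rho|\nabla r|^2\le C$ and $\rho\le Cf$. Hence
$|\nabla F|\le C$ and $|F|^2\le C(1+f)$.

(iii) \emph{The volume bound.} For large $s$ put
\[
G(s)=\frac d{ds}\mu\bigl(\cE\cap\{r\le s\}\bigr)=\int_{\{r=s\}}\iota_Xd\mu.
\]
Since $\operatorname{div}X=4-R\le4$, we have $G'\le4G$. By
Lemmas~\ref{lem:schwarz} and~\ref{lem:volume},
\[
G(s)\le e^4\int_{s-1}^sG\le e^4\mu\{f\le Ce^{2s}\}\le C'e^{2s}.
\]
Outside a disc the measure $F_*\mu$ is rotation invariant, because $\zeta$
preserves $\mu$. As $|F|=e^r$, the bound for $G$ says that $F_*\mu$ is at most
a constant times Lebesgue measure there. The disc has finite mass. So
$\int e^{-|F-z|^2}d\mu$ is bounded independently of $z$.
\end{proof}

\begin{proposition}\label{prop:cylindrical}
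If $\kappa=0$, then $C^{-1}\le R\le C$ on $M$.
\end{proposition}

\begin{proof}
The upper bound follows from Lemma~\ref{lem:fibration} and
Corollary~\ref{cor:map}. For the lower bound put $K=1+\sup R$, and consider
the connected sets $S_c=\{c\le f\le c+K\}$ for large $c$.

(i) \emph{Each $S_c$ contains a point with $R\ge1$.} By
Lemma~\ref{lem:volume} and the coarea formula, the integral of $|X|^{-1}$ over
a high level of $f$ is a constant $A$, and $\mu(S_c)=KA$. The divergence
theorem and $|X|^2=2f-R$ give
\[
\int_{S_c}(4-R)\,d\mu\le2(c+K)A-(2c-K)A=3KA.
\]
So the mean of $R$ on $S_c$ is at least $1$. In particular $M$ is not
transversely flat. By Theorem~\ref{thm:CLQ}, $R>0$, and both $\Rm_g$ and
$|\nabla\log R|$ are bounded.

(ii) \emph{Tubes about $H$-orbits.} We use Perelman's noncollapsing argument
\cite{Pe}. Let $V(s)$ be the volume of the $s$-neighborhood of an orbit $Hy$.
Take a maximal $1$-separated subset of $Hy$. The balls of radius $\frac12$
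about its points are disjoint, and those of radius $2$ cover the unit
neighborhood. So $V(1)\le CV(\frac12)$ by Bishop--Gromov comparison for $g$.

Let $w$ be the multiple of $(1-d(Hy,\cdot))_+$ with $\int w^2d\mu=1$. Then
$\int|\nabla w|^2d\mu\le4V(1)/V(\frac12)\le C$. By Jensen's inequality,
$-\int w^2\log w^2d\mu\le\log V(1)$. Now \eqref{eq:CN} gives
$V(1)\ge C^{-1}$, uniformly in $y$.

(iii) \emph{The oscillation of $\log R$.} The map $F$ is Lipschitz and
$H$-invariant, and it sends each $\TT$-orbit in $S_c$ onto a circle of radius
at least $C^{-1}\sqrt c$. Such an orbit therefore contains at least
$C^{-1}\sqrt c$ orbits of $H$ at mutual distances at least $2$. By (ii), its
unit neighborhood has volume at least $C^{-1}\sqrt c$.

On the other hand $\sqrt f$ is Lipschitz, so the unit neighborhood of $S_c$
lies in $\{|\sqrt f-\sqrt c|\le C\}$. By Lemma~\ref{lem:volume}, its volume is
at most $C\sqrt c$. Hence a maximal family of $\TT$-orbits in $S_c$ at mutual
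distances at least $2$ has a number of members bounded independently of $c$.
Their $2$-neighborhoods cover the connected set $S_c$. Since $\log R$ is
Lipschitz and $\TT$-invariant, its oscillation on $S_c$ is bounded
independently of $c$.

By (i), $R\ge C^{-1}$ outside a compact set. As $R>0$, the same holds on $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
By Lemma~\ref{lem:volume}, $\kappa\ge0$. Propositions~\ref{prop:conical}
and~\ref{prop:cylindrical} show that $R$ is bounded. Theorem~\ref{thm:CLQ}
then bounds $\Rm_g$ and gives $|\Rm|+|\nabla\Rm|\le CR$.

If $\kappa>0$, then $fR\le C$ by Proposition~\ref{prop:conical}, and
Theorem~\ref{thm:CLQ} gives alternative (1) or (2). If $\kappa=0$,
Proposition~\ref{prop:cylindrical} gives alternative (3). The alternatives
exclude each other because $f$ is unbounded. The assertion on volumes is
Lemma~\ref{lem:volume}.
\end{proof}

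\end{document}
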